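\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\evensidemargin \oddsidemargin
\begin{document}

\renewcommand{\proofname}{\bf Proof}
\newtheorem*{rem*}{Remark}
\newtheorem{pred}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\I{\mathbf{1}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}

\title[The inelastic Lorentz gas of fixed density]{A functional limit theorem for the\\ inelastic Lorentz gas of fixed density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle in $\R^d$, $d\ge2$, is accelerated by a constant field and reflects inelastically from immobile spherical obstacles. The centers of the obstacles form a hard-core thinning of a Poisson process, with exclusion distance at least a fixed multiple of the radius. We prove that, as $t\to\infty$, the position $X(t)$ satisfies a law of large numbers with a positive drift and a functional central limit theorem with a nondegenerate covariance. Such a theorem was known for the Markov approximation of the model. Here the medium is fixed, no low density limit is taken, and the dynamics is the exact one, with recollisions, inelastic collapse, and sliding.

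{\it Key words and phrases:} Lorentz model, Galton board, motion in random medium, inelastic collapse, regeneration times, functional central limit theorem.

{\it 2020 Mathematics Subject Classification:} {\bf 60K37}, 60F17, 70F35, 82C41.
\end{abstract}

\maketitle

\section{The inelastic Lorentz model and the problem}

\subsection{The motivation}
Let a point particle move in $\R^d$ among immobile balls of radius $r$, called obstacles. (For a spherical particle, take for $r$ the sum of the two radii.) Between collisions the particle has a constant acceleration $a$. A collision replaces its velocity $v$ by
\begin{equation}\label{law}
v-(1+\alpha)(v,\nu)\nu,
\end{equation}
where $\nu$ is the unit normal to the obstacle and $\alpha$ is the restitution coefficient.

For $\alpha=1$ this is Lorentz's model of conduction \cite{Lor}. For $\alpha<1$ it describes a grain falling through a fixed bed, or a Galton board with realistic collisions. The collisions then remove the energy supplied by the field. One expects that a particle in a random medium acquires a constant drift and diffuses around it. This picture goes back to Wilkinson and Edwards \cite{WE}; see \cite{MP} for the kinetic theory and \cite{KM} for simulations of the Galton board.

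The known rigorous results of this kind concern a simplified model. There each obstacle is forgotten after the collision, so that the successive velocities form a Markov chain. For this model and $0<\alpha<1$, Vysotsky \cite{Vys} proved a functional central limit theorem (FCLT) for the position. The elastic case had been treated in \cite{RT}. Convergence to a steady state for a related kinetic equation is proved in \cite{DMN}.

Markov models of this type arise from the mechanical one in the Boltzmann--Grad limit, where $r\to0$ and the mean free path is kept fixed. See \cite{Gal, Spo, BBS} for elastic collisions, and \cite{DN} for inelastic collisions without a field. In the elastic case without a field, Brownian limits have been obtained on time intervals that grow as $r\to0$, see \cite{LT, MW}. For a fixed periodic planar medium with a field and elastic collisions, there are the limit theorems of \cite{CELS} (with a thermostat) and \cite{CD} (without one). We know of no limit theorem for inelastic collisions in a fixed medium.

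Three effects distinguish a fixed medium from the simplified model. The particle returns to obstacles it has already met. Like a ball dropped on a table, it can make infinitely many collisions in a finite time (\emph{inelastic collapse}, or chattering \cite{BD}), after which it slides. Finally, it can linger arbitrarily long near the top of an obstacle, which is an unstable equilibrium. None of these effects can be discarded when $t\to\infty$ in a fixed medium.

\subsection{The model}
Let $\Pi$ be a Poisson point process in $\R^d$, $d\ge2$, of intensity $\rho>0$. Its points may carry i.i.d.\ marks. The set $\Xi=\Xi(\Pi)$ of centers of the obstacles is obtained by deleting some points of $\Pi$ according to a measurable rule. We assume that there are numbers $R\ge D>2r$ such that, for every locally finite configuration:
\begin{itemize}
\item[(M1)] the retained points are at mutual distances at least $D$;
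\item[(M2)] whether a point $q$ is retained depends only on the configuration in the closed ball of radius $R$ around $q$, and the rule commutes with translations and with orthogonal maps that fix $a$;
\item[(M3)] a point is retained if this ball contains no other point.
\end{itemize}
The standard examples are the two hard-core processes of Mat\'ern \cite{Mat}. In the first, one deletes every point that has a neighbor within distance $D$. In the second, one deletes it only if such a neighbor has a smaller or equal mark.

The particle starts at $X(0)=0$ with a velocity $v_0$. If an obstacle covers the origin, we remove it. The motion consists of parabolic flights and collisions \eqref{law}. If collisions accumulate, the normal velocity tends to zero (Lemma~\ref{hops}). From the limit state the particle slides without friction as long as it presses on the obstacle, and then resumes its flight. This is the usual rule in the mechanics of unilateral constraints, see \cite{Bal}. We stop the motion if the particle arrives at a new obstacle tangentially; this will turn out to have probability zero.

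The motion is deterministic, and the only source of randomness is the medium.

\subsection{The problem and the results}
Choose the coordinates so that $a=(0,\dots,0,|a|)^\top$.

\begin{theo}\label{Main}
Let $d\ge2$, $0<\alpha<1$, $a\ne0$, $\rho>0$, and
\begin{equation}\label{sep}
D\ge\frac{300\,r}{1-\alpha}.
\end{equation}
There are constants $c_1,c_2,c_3>0$ such that the following holds for Lebesgue almost every $v_0\in\R^d$. Almost surely, the motion is defined for all $t\ge0$ and $X(t)/t\to c_1a$. Moreover, in the space $\mathcal C([0,1],\R^d)$,
$$
Y_t(s):=\frac{X(st)-c_1a\,st}{\sqrt t}\stackrel{d}{\longrightarrow}
\bigl(c_2W_1(s),\dots,c_2W_{d-1}(s),c_3W_d(s)\bigr)^\top,\qquad t\to\infty,
$$
where $W_1,\dots,W_d$ are independent Wiener processes.
\end{theo}

This is the statement of \cite{Vys}, now for the mechanical system. In addition, the limit is nondegenerate; in \cite{Vys} one has only $c_2,c_3\ge0$.

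\begin{rem*}
The field may have any strength. Changing $|a|$ amounts to a change of time, so the drift speed $c_1|a|$ and the variances $c_2^2$, $c_3^2$ are exactly proportional to $|a|^{1/2}$.
\end{rem*}

\begin{rem*}
Some separation of the obstacles is necessary. If $\Xi=\Pi$, then with positive probability the obstacles form a well around the origin whose rim is more than $|v_0|^2/(2|a|)$ above it. Since the energy does not increase, the particle never leaves the well. We do not know whether \eqref{sep} can be relaxed to $D>2r$, or whether the theorem holds for every $v_0$.
\end{rem*}

The proof has two parts. The main one bounds the time spent near the tops of obstacles. Such a bound needs some smoothness of the distribution of the particle relative to the obstacles it has already met. A collapse destroys this smoothness, because it maps an open set of states into a set of codimension two. We show, however, that the particle never returns to an obstacle on which it has made many consecutive collisions. The position of this obstacle can therefore be integrated out, and this restores the density.

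The second part is a regeneration structure. As the energy does not increase, the particle cannot rise above a certain level. A suitable pair of new obstacles pushes this level below everything seen before. Regeneration times are used here as for random walks in random environments \cite{SZ}, together with the splitting technique of Nummelin \cite{Num}.

\medskip
From now on we choose the units so that $r=|a|=1$. We call $x^d$ the \emph{depth} of a point $x$ and denote its horizontal part by $x^\perp$. The letters $C$ and $c$ denote positive constants that depend only on the model and may change from line to line. Put
$$
\kappa:=2\sqrt{(1+\alpha)/(1-\alpha)}.
$$
By \eqref{law}, a collision that changes the velocity by a vector of length $J$ dissipates the energy $2J^2/\kappa^2$.

\section{The motion near one obstacle}\label{One}

In this section the only obstacle is the unit ball centered at the origin. The particle hits it transversally, with speed at most $V$, where $V\ge2$. We call the subsequent motion \emph{solitary}. The letter $A$ denotes quantities of the form $V^C$.

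\subsection{The hops}
For a particle at a point $x$ of the sphere with velocity $v$, let $p$ be the tangential part of $v$, and put
$$
u:=|(v,x)|,\qquad z:=-(a,x),\qquad N:=z-|v|^2,\qquad E:=z+\tfrac12|v|^2=\tfrac12(3z-N).
$$
Thus $z$ is the height and $E$ is the energy. Along the parabola issued from this state,
\begin{equation}\label{quartic}
|x+vt+at^2/2|^2-1=2(v,x)t-Nt^2+(a,v)t^3+t^4/4 .
\end{equation}

A \emph{hop} is a parabolic arc outside the ball with both ends $x,x'$ on the sphere. Let $\tau$ be its duration and $\bar v=(x'-x)/\tau$ its mean velocity, which is also its velocity at the middle moment. The velocities at the ends are $\bar v\mp a\tau/2$, and $(x',\bar v)=-(x,\bar v)=\tau|\bar v|^2/2$. Hence the normal speeds at the ends are
\begin{equation}\label{hop}
u=\frac\tau2\bigl(z-|\bar v|^2\bigr),\qquad u'=\frac\tau2\bigl(z'-|\bar v|^2\bigr).
\end{equation}
In particular, every hop satisfies $|\bar v|\le1$ and $z,z'\ge0$. If $u>0=u'$, then $z'<z$, and the particle arrives moving downwards with $N\le0$. By \eqref{quartic} it never meets the ball again. We ignore such a touch.

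Number the collisions $0,1,2,\dots$. Let $x_n,z_n,u_n,N_n$ refer to the state just after the $n$th collision. For the hop from $x_n$ to $x_{n+1}$ we write $\tau_n,\bar v_n,u_n'$, so that $u_{n+1}=\alpha u_n'$. Let $w_n:=(z_{n+1}-z_n)/\tau_n$ be the mean upward velocity in this hop.

\begin{lem}\label{hops}
The sequence $w_n$ is nonincreasing, and
$$
u_n\le A\alpha^n,\qquad \tau_n\le A\alpha^{n/3},\qquad N_n\ge-A\alpha^{n/3}.
$$
If the $n$th collision is the last one, then also $N_n\le A\alpha^{n/2}$.
\end{lem}

\begin{proof}
Put $P_n:=z_n-|\bar v_n|^2$ and $P_n':=z_{n+1}-|\bar v_n|^2$. These numbers lie in $(0,1]$, and
$$
u_n=\tau_nP_n/2,\qquad u_n'=\tau_nP_n'/2,\qquad P_n'-P_n=\tau_nw_n .
$$
During the hops the speed is at most $2V$, so $\tau_n\le4V$. We have
\begin{equation}\label{dv}
\bar v_{n+1}-\bar v_n=\tfrac12(\tau_n+\tau_{n+1})a+(u_n'+u_{n+1})x_{n+1}.
\end{equation}
The vertical component of this equality gives
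\begin{equation}\label{dw}
w_{n+1}\le w_n-\tau_{n+1}/2+u_{n+1}\le w_n .
\end{equation}
Thus the ascending hops, with $w_n\ge0$, precede the descending ones.

Suppose that $w_{n+1}\ge0$, and put $\lambda:=\tau_{n+1}/\tau_n=\alpha P_n'/P_{n+1}$. Multiplying \eqref{dv} by $\bar v_n+\bar v_{n+1}$, we get
$$
P_n'-P_{n+1}=|\bar v_{n+1}|^2-|\bar v_n|^2\le\tfrac12(1+\alpha)u_n'\bigl(\tau_n|\bar v_n|^2-\tau_{n+1}|\bar v_{n+1}|^2\bigr).
$$
If $\lambda>\alpha$, then $|\bar v_{n+1}|>|\bar v_n|$, and division by $P_n'$ yields
$$
1-\alpha/\lambda\le k_n(1-\lambda),\qquad k_n:=\tfrac14(1+\alpha)|x_{n+1}-x_n|^2\le\min(2,\tau_n^2/2).
$$
Then $\lambda<1$ and $\lambda-\alpha\le k_n(1-\lambda)$. So in all cases
$$
\lambda\le\frac{\alpha+k_n}{1+k_n}\le\min\Bigl(\frac{\alpha+2}3,\ \alpha+k_n\Bigr).
$$
The first bound shows that the sum of $k_n$ over the ascending hops is at most $C\log V$. The second then gives $\tau_n\le A\alpha^n$ for these hops, and hence $u_n,u_n'\le A\alpha^n$. For a descending hop, $u_{n+1}\le\alpha u_n$. This proves the bound on $u_n$.

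Now let the $n$th hop be descending, $n\ge1$. Then $-\tau_nw_n\le P_n=2u_n/\tau_n$. If $w_{n-1}<0$, then $-w_n\ge\tau_n/2-u_n$ by \eqref{dw}, and therefore $\tau_n^3\le(4+2\tau_n^2)u_n$. If $w_{n-1}\ge0$, we use that the $n$th collision does not increase the speed:
\begin{equation}\label{speed}
|\bar v_n|^2+\tau_nw_n+\tau_n^2/4\le|\bar v_{n-1}|^2-\tau_{n-1}w_{n-1}+\tau_{n-1}^2/4 .
\end{equation}
Since $|\bar v_{n-1}|^2\le z_n$, this gives $\tau_n^2\le\tau_{n-1}^2+16u_n/\tau_n$, whence $\tau_n\le\tau_{n-1}+(16u_n)^{1/3}$. In both cases $\tau_n\le A\alpha^{n/3}$.

The right-hand side of \eqref{speed} is the squared speed before the $n$th collision. Hence $-N_n\le\tau_{n-1}+\tau_{n-1}^2/4$ for $n\ge1$, and the bound on $N_0$ is trivial. After the last collision the polynomial \eqref{quartic} is nonnegative for all $t\ge0$. Taking $t=\sqrt{u_n}$, we get $N_n\le A\sqrt{u_n}$.
\end{proof}

If there are infinitely many collisions, they take a total time at most $A$. The state converges to a tangential one with $N=\lim P_n\ge0$. The particle then slides according to
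\begin{equation}\label{slide}
\ddot x=a+Nx,\qquad N=3z-2E,\qquad \ddot z=-1+Nz\le0,
\end{equation}
with constant $E$. It takes off at the first moment when $N=0$ and $\dot z\le0$, and by \eqref{quartic} it never meets the ball again.

\medskip
Let us stop the solitary motion just after some collision or at the take-off. If $\ell$ is the energy dissipated up to this moment, then
\begin{equation}\label{kick}
\mbox{the upward velocity has increased by at most }\kappa\sqrt\ell .
\end{equation}
Indeed, let $J_n$ be the size of the velocity jump at the $n$th collision. For one collision the increase is at most $J_0$. Otherwise, $w_0$ exceeds the initial upward velocity by at most $J_0$. After the $n$th collision the upward velocity is at most $w_{n-1}+J_n\le w_0+J_n$, and at the take-off it is at most $w_0$. It remains to note that $(J_0+J_n)^2\le2(J_0^2+J_n^2)\le\kappa^2\ell$.

\subsection{The distribution of the outgoing velocity}
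By Lemma~\ref{hops}, we can fix an integer $1\le n_0\le C\log V$ such that $N_{n_0}\ge-1$ whenever the collision number $n_0$ takes place. In this case we call the solitary motion \emph{long}. After this collision $E\le2$.

On incoming and outgoing states $(x,p,u)$ we use the flux measure $d\mu=u\,du\,dp\,dx$. By Liouville's theorem, a hop maps outgoing states to incoming ones injectively and preserves $\mu$. A collision replaces $u$ by $\alpha u$. Let $\mu_n$ be the image of $\mu$, restricted to initial states with speed at most $V$, under the map to the state after the $n$th collision. Then, by Lemma~\ref{hops},
\begin{equation}\label{mun}
d\mu_n\le\alpha^{-2(n+1)}\I_{\{u\le A\alpha^n\}}\,u\,du\,dp\,dx .
\end{equation}
The key point is that integration in $u$ cancels the large factor:
\begin{equation}\label{marg}
\mbox{the $(x,p)$-marginal of $\mu_n$ is at most }A\,dp\,dx,\mbox{ uniformly in }n.
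\end{equation}

\begin{lem}\label{out}
There is a $\delta>0$ with the following property. For every $\eps\in(0,1/3)$ there is a set $\mathcal E$ of incoming states with speed at most $V$ such that $\mu(\mathcal E)\le A\eps^\delta$ and:
\begin{itemize}
\item[(a)] for initial states outside $\mathcal E$, the time between the first and the last contact with the ball is at most $A\log(1/\eps)$;
\item[(b)] if $\mu$ is restricted to the states outside $\mathcal E$ that give a long motion, then the final horizontal velocity $\xi\in\R^{d-1}$ has a density bounded by $A\log^2(1/\eps)$.
\end{itemize}
\end{lem}

\begin{proof}
We use two elementary facts. A shell $\{p:|p|\le2V,\ ||p|^2-b|\le\eta\}$ has measure at most $A\sqrt\eta$. For fixed $x$ and $u$ with $z>0$, the horizontal velocity $\xi$ satisfies $d\xi=z\,dp$.

\emph{Finitely many collisions.} Here (a) follows from Lemma~\ref{hops}. Let the last collision have number $n\ge n_0$. By the same lemma, $||p|^2-z|\le A\alpha^{n/3}$ at this collision. By \eqref{marg}, the corresponding initial states have measure at most $A\alpha^{n/6}$. We put into $\mathcal E$ those with $n>\log(1/\eps)$ and those with $z_n<\eps$. As $z_n\ge0$, their total measure is at most $A\eps^\delta$. By \eqref{mun}, each remaining $n$ contributes to the density of $\xi$ at most
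$$
A\int_{\{z\ge\eps\}}\frac{dx}z\le A\log(1/\eps).
$$

\emph{Infinitely many collisions.} The distribution of the limit state $(x,p)$ is at most $A\,dp\,dx$. For open sets this follows from \eqref{marg} and Fatou's lemma, and for Borel sets by outer regularity. We put into $\mathcal E$ the initial states whose limit state has $N=0$ or $|E-1|<\eps$. Their measure is at most $A\sqrt\eps$.

For the remaining states, we claim that the sliding lasts at most $C\sqrt E\log(1/\eps)$. Note that $0<E\le3/2$ and $2E/3\le z\le E$ during the sliding. If $E<1/2$, then $\ddot z\le-3/4$, and the claim follows. If $E\ge1/2$, put $f:=1-z+|E-1|$, so that $\eps\le f\le2$ and $\ddot f=1-z^2+z|v|^2$. For $z\ge1/2$ we have $\ddot f\ge(1-z)+(E-z)\ge f/2$, and for $z<1/2$ we have $\ddot f\ge3/4$. Thus $\ddot f\ge3f/8$. Comparison with the hyperbolic cosine, starting from the point of minimum of $f$, proves the claim and hence (a).

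The sliding flow preserves $dp\,dx$. It crosses the take-off surface $\{N=0\}$ transversally, at the height $z=2E/3$. Write $x=(\sqrt{1-z^2}\,\omega,-z)$ with $\omega\in S^{d-2}$, and use $(z,\omega,\xi)$ as coordinates. Then
$$
dp\,dx=(1-z^2)^{(d-3)/2}z^{-1}\,dz\,d\omega\,d\xi,\qquad N=z-|\xi|^2-(\xi,\omega)^2(z^{-2}-1).
$$
Hence $\partial N/\partial z\ge1$, and the surface has at most one point for each $(\omega,\xi)$. On the surface, $|\dot N|=3|\dot z|\le3\sqrt{z(1-z^2)}$. So the flux through it is at most $3z^{-1/2}\,d\omega\,d\xi$. Multiplying by the bound $C\sqrt z\log(1/\eps)$ for the duration, we see that the limit states with final velocity in a set $B$ have measure at most $C\log(1/\eps)|B|$. This completes the proof of (b).
\end{proof}

\section{Starting the proof of Theorem~\ref{Main}}

\subsection{The energy level}
In this subsection the medium is any set of centers at mutual distances at least $D$; we call such a set \emph{separated}. Put
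$$
K(t):=\tfrac12|\dot X(t)|^2,\qquad e(t):=X^d(t)-K(t),\qquad T_h:=\inf\{t\ge0:X^d(t)\ge h\}.
$$
The \emph{energy level} $e(t)$ is nondecreasing, and its increments equal the dissipated energy. After time $t$ the depth of the particle is always at least $e(t)$.

An \emph{encounter} is the time interval spanned by a maximal run of successive contacts with the same obstacle. It is an initial part of a solitary motion, so \eqref{kick} applies to it. During an encounter the particle stays within horizontal distance $1$ of the center. The flight between two successive encounters is called a \emph{transfer}. Its length is at least $D-2$.

\begin{lem}\label{apriori}
Let $K(t_0)\le H$, where $H\ge2$, and let $X^d(t)\le X^d(t_0)+H$ on $[t_0,t_1]$. Then on this interval the speed is at most $2\sqrt H$, and the dissipated energy is at most $2H$. There are at most $CH^2$ encounters, the time spent outside them is at most $CH^{3/2}$, and $|X(t)-X(t_0)|\le CH^2$.
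\end{lem}

\begin{proof}
The first two claims follow from $X^d(t_0)-H\le e(t)\le X^d(t)$. Suppose there are $k$ complete transfers, of total duration $S$. Then $S\ge k(D-2)/(2\sqrt H)$. The transfers increase the downward velocity by $S$. By \eqref{kick} and the Cauchy--Schwarz inequality, the encounters between them decrease it by at most $\kappa\sqrt{2Hk}$. Hence $S\le4\sqrt H+\kappa\sqrt{2Hk}$, which gives $k\le CH^2$ and $S\le CH^{3/2}$. An incomplete flight at either end lasts at most $4\sqrt H$. The bound on the displacement follows.
\end{proof}

The next lemma is the reason for the condition \eqref{sep}.

\begin{lem}\label{noreturn}
Suppose an encounter with the obstacle centered at $q$ ends with $e\ge q^d-2$. Then the particle never comes back to this obstacle.
\end{lem}

\begin{proof}
Assume that it comes back at the end of the $k$th subsequent transfer. Let $t_1,\dots,t_k$ be the durations of these transfers and $S$ their sum. Let $\ell_1,\dots,\ell_{k-1}$ be the energies dissipated in the encounters between them. On the obstacle $X^d\le q^d+1$. Hence $\sum\ell_i\le3$, and the speed is at most $\sqrt6$ both at the departure and at the return.

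Let $M_i$ be the maximum of $M_0:=\sqrt6$ and the speeds in the first $i$ transfers. Then $M_it_i\ge D-2\ge4$. An encounter increases the squared speed by at most $4$, so
$$
M_i^2\le M_{i-1}^2+4+2M_it_i\le M_{i-1}^2+3M_it_i .
$$
Thus $M_i-M_{i-1}\le3t_i$ and $M_k\le\sqrt6+3S$. By \eqref{sep} we have $D-2\ge18\kappa^2$, and therefore
$$
\kappa\sqrt{\ell_i}\le\frac{t_{i+1}}2+\frac{\kappa^2\ell_i}{2t_{i+1}}\le\frac{t_{i+1}}2+\frac{\ell_iM_k}{36}.
$$
By \eqref{kick}, the downward velocity at the return is at least
$$
-\sqrt6+S-\kappa\sum_i\sqrt{\ell_i}\ \ge\ -\sqrt6+\frac S2-\frac{M_k}{12}\ \ge\ \frac S4-\frac{13}{12}\sqrt6 .
$$
But $\sqrt6\,t_1+t_1^2/2\ge D-2\ge298$, so $S\ge t_1>22$. The last expression then exceeds $\sqrt6$, a contradiction.
\end{proof}

\subsection{The problem in terms of regeneration times}
We shall deduce Theorem~\ref{Main} from the following statement.

\begin{pred}\label{regen}
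For almost every $v_0$, the motion is a.s.\ defined for all $t\ge0$. On an extended probability space there are a.s.\ finite times $s_1<s_2<\dots$, with $X^d(s_{k+1})>X^d(s_k)$, such that the triples
$$
\Bigl(s_{k+1}-s_k,\ \ X(s_{k+1})-X(s_k),\ \ \sup_{s_k\le t\le s_{k+1}}|X(t)-X(s_k)|\Bigr),\qquad k\ge1,
$$
form a stationary $1$-dependent sequence. Its law does not depend on $v_0$, and its terms have finite moments of all orders.
\end{pred}

Section~\ref{Facts} recalls two classical results. Section~\ref{Study} contains the estimates needed for Proposition~\ref{regen}. In Section~\ref{Finish} we prove the proposition and the theorem.

\section{Basic facts on Poisson processes and dependent sequences}\label{Facts}

\begin{theo}[Mecke formula, {\cite[Chapter 4]{LP}}]\label{Mecke}
For every measurable $f\ge0$,
$$
\E\sum f\bigl(q_1,\dots,q_k,\Pi\setminus\{q_1,\dots,q_k\}\bigr)=\rho^k\int\E f(q_1,\dots,q_k,\Pi)\,dq_1\dots dq_k,
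$$
where the sum is over ordered $k$-tuples of distinct points of $\Pi$.
\end{theo}

\begin{theo}\label{FCLT}
Let $\eta_k$ be a stationary $1$-dependent sequence of random vectors with finite second moments. Then it obeys the strong law of large numbers, and $\max_{k\le n}|\eta_k|=o(\sqrt n)$ a.s. If $\E\eta_1=0$, then the limit $\Gamma:=\lim n^{-1}\operatorname{Cov}(\eta_1+\dots+\eta_n)$ exists. Moreover, $n^{-1/2}\sum_{k\le ns}\eta_k$ converges in distribution, in the uniform norm on compact intervals, to a Brownian motion with covariance $\Gamma$.
\end{theo}

\begin{proof}
The existence of $\Gamma$ and the convergence of finite-dimensional distributions follow from \cite{HR}. The odd and the even terms form two i.i.d.\ sequences, which gives tightness and the almost sure statements.
\end{proof}

\section{Studying the motion in the random medium}\label{Study}

\subsection{The passage times}
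\begin{pred}\label{time}
Let $H\ge2$ and $v_0=(\xi_0,y_0)$. Suppose that $y_0$ is nonrandom, $\xi_0\in\R^{d-1}$ is independent of $\Pi$ and has a density bounded by $M$, and $|v_0|^2\le2H$. Then, outside an event of probability at most $CMe^{-H}$, the following holds. In every medium that is a separated subset of $\Pi$ and does not cover the origin, the motion is defined up to $T_H$, and $T_H\le H^C$.
\end{pred}

\begin{proof}
We use Section~\ref{One} with $V=2\sqrt H$ and $\eps=\exp(-H^3)$. Call an encounter \emph{exceptional} if its initial state, taken relative to the center, is tangential or belongs to $\mathcal E$. If no exceptional encounter begins before $T_H$, then $T_H\le H^C$ by Lemmas~\ref{out}(a) and~\ref{apriori}. It remains to estimate the probability that there is one.

Call an encounter \emph{long} if it contains the collision number $n_0$, and \emph{short} otherwise. After this collision $E\le2$, so the solitary motion stays within distance $\sqrt5$ of the center until its last contact. Hence a long encounter cannot be interrupted by another obstacle. By Lemma~\ref{noreturn}, its obstacle is never met again.

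\emph{Operators on parabolas.} A free trajectory $y\mapsto b+\xi y+ay^2/2$ is determined, up to a shift of time, by its apex $b\in\R^d$ and its horizontal velocity $\xi$. We write $\gamma=(b,\xi)$ and $dm=db\,d\xi$. The Liouville measure equals $dm\,dy$. Hence the map from incoming, or outgoing, states on a sphere to parabolas locally takes $\mu$ to $m$. By \eqref{quartic} this map is at most two-to-one.

Let $q\in\R^d$, and let $\varphi\ge0$ be a function of $\gamma$. Put
$$
(\mathsf S_q\varphi)(\gamma):=\sum_\sigma\sum_{n<n_0}\varphi(\gamma_n(\sigma)),\qquad
(\mathsf L_q\varphi)(\gamma):=\sum_{\sigma\notin\mathcal E,\ \sigma\ \mathrm{long}}\varphi(\gamma_{\rm fin}(\sigma)).
$$
Here $\sigma$ runs over the transversal entries of $\gamma$ into the ball $B(q,1)$ with speed at most $V$. Further, $\gamma_n(\sigma)$ is the parabola after the $n$th collision of the solitary motion (the term is omitted if there is no such collision), and $\gamma_{\rm fin}(\sigma)$ is its final parabola. Let $\chi_q$ be the indicator of the parabolas that are tangent to this ball or enter it in a state from $\mathcal E$. We have
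\begin{gather}
\int\chi_q\,dm\le A\eps^\delta,\qquad \int\mathsf S_q\varphi\,dm\le A\int\varphi\,dm,\label{opS}\\
\int_{\R^d}\int\mathsf L_q\varphi\,dm\,dq\le A\log^2(1/\eps)\int\varphi\,dm.\label{opL}
\end{gather}
The first bound holds because the tangent parabolas form a null set. The second follows from \eqref{mun} and $\alpha^{-2n_0}\le A$. To get \eqref{opL}, write $(b(\sigma),\xi(\sigma))$ for the final parabola when $q=0$. The left-hand side equals
$$
\int d\mu(\sigma)\int\varphi\bigl(b(\sigma)+q,\xi(\sigma)\bigr)\,dq=\int d\mu(\sigma)\int\varphi\bigl(b,\xi(\sigma)\bigr)\,db,
$$
where $\sigma$ runs over the long states outside $\mathcal E$. Now apply Lemma~\ref{out}(b).

\emph{Summation over itineraries.} Suppose that, in some medium, the first exceptional encounter is the $n$th one and begins before $T_H$. By Lemma~\ref{apriori}, $n\le CH^2$, and all the centers involved lie in a ball $\Lambda$ of radius $CH^2$ around the origin. Number these centers $q_1,\dots,q_k$ in the order of appearance, and let $q_{i_j}$ be the center in the $j$th encounter. The \emph{itinerary} consists of the word $i_1\dots i_n$ and the types, short or long, of the first $n-1$ encounters. There are at most $(2n)^n$ itineraries of length $n$. We need only those in which the letter of a long encounter does not occur later.

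Given an itinerary and $q_1,\dots,q_k$, put $\Phi_n:=\chi_{q_{i_n}}$. For $j<n$, put $\Phi_j:=\mathsf S_{q_{i_j}}\Phi_{j+1}$ or $\Phi_j:=\mathsf L_{q_{i_j}}\Phi_{j+1}$, according to the type. If the motion follows the itinerary, then $\Phi_1\ge1$ at the initial parabola $\gamma(\xi_0)$. By Theorem~\ref{Mecke}, the probability that this happens for some points of $\Pi$ is at most
$$
M\rho^k\int_{\Lambda^k}\int\Phi_1(\gamma(\xi_0))\,d\xi_0\,dq_1\dots dq_k .
$$
The function $\Phi_1$ does not change when the parabola and all the centers are translated together. Average over the translations by vectors of the unit cube, and enlarge $\Lambda$ accordingly. The bound becomes $M\rho^kI_1$, where
$$
I_j:=\int\Phi_j\,dm\prod_{i\in\{i_j,\dots,i_n\}}\I_\Lambda(q_i)\,dq_i,
$$
each distinct index being taken once.

By \eqref{opS}, $I_n\le A|\Lambda|\eps^\delta$, and $I_j\le A(1+|\Lambda|)I_{j+1}$ for a short encounter. For a long encounter, $\Phi_{j+1}$ does not depend on $q_{i_j}$. So \eqref{opL} applies and gives $I_j\le A\log^2(1/\eps)I_{j+1}$. All these factors are at most $H^C$. Summing over the itineraries, we obtain the bound
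$$
MH^{CH^2}\exp(-\delta H^3)\le CMe^{-H}.\qedhere
$$
\end{proof}

Let $H\to\infty$ and apply Fubini's theorem. We see that almost every $v_0$ has the following property:
\begin{equation}\label{finite}
\mbox{a.s., all the times $T_h$ are finite in all the media of Proposition~\ref{time}.}
\end{equation}
We fix such a $v_0$. The speed before $T_h$ is $O(\sqrt h)$, so $T_h\to\infty$, and the motion is defined for all $t\ge0$.

\subsection{The kinetic energy}
Let $\mathsf u_0,\mathsf u_1,\dots$ be independent uniform variables on $[0,1]$, independent of $\Pi$. For an integer $h\ge0$, let $\F_h$ be generated by $v_0$, by $\Pi\cap\{x^d\le h+R+1\}$, and by $\mathsf u_i$, $i<h$. By (M2), the motion up to $T_h$ is $\F_h$-measurable. The part of $\Pi$ deeper than $h+R+1$ is a Poisson process independent of $\F_h$.

\begin{lem}\label{drift}
There is a $K_0$ such that, for all integers $h\ge0$ and $k\ge K_0$,
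$$
\P\bigl\{K(T_{h+k})>k/2\ \big|\ \F_h\bigr\}\le\exp(-k^{1/6})\qquad\mbox{on }\{K(T_h)\le k\}.
$$
\end{lem}

\begin{proof}
Put $l:=k^{1/5}$, with $k$ large. By Lemma~\ref{apriori}, on $[T_h,T_{h+k}]$ the particle stays within distance $Ck^2$ of $X(T_h)$. Consider the segments of length $l$ that lie deeper than $h+k/2$ and within distance $2Ck^2$ of $X(T_h)$. Call the medium \emph{good} if each of them passes within distance $1/2$ of a point of $\Xi$.

These segments can be approximated within $1/4$ by $k^C$ of them. On each of the latter choose $\lfloor l/(2R+1)\rfloor$ points with spacing $2R+1$. By (M2) and (M3), the balls of radius $1/4$ around these points meet $\Xi$ with a fixed positive probability, independently of each other and of $\F_h$. So the conditional probability that the medium is not good is at most $k^Ce^{-cl}\le\exp(-k^{1/6})$.

Suppose that the medium is good and $K(T_{h+k})>k/2$. Consider the arc of the trajectory of length $k/4$ that ends at time $T_{h+k}$. On this arc the depth is at least $h+3k/4$, and $K>k/4$ because $e$ is nondecreasing. So the arc contains no sliding and, by \eqref{hop}, no complete hop. Thus successive collisions on it involve different obstacles.

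Take a piece of the arc of length $l$, and let $\ell$ be the energy dissipated on it. The piece contains at most $l$ collisions and takes time at most $Cl/\sqrt k$. So the total variation of the velocity on it is at most $Cl/\sqrt k+\kappa\sqrt{l\ell}$. Hence every point of the segment of length $l$ tangent to the piece at its beginning is within distance
$$
Cl\bigl(l/k+\sqrt{l\ell/k}\,\bigr)
$$
of the piece. The segment passes within $1/2$ of a center, while the particle stays at distance at least $1$ from all centers. So this quantity is at least $1/2$, and $\ell\ge ck/l^3$.

Summing over the pieces, we find that the dissipated energy is at least $ck^2/l^4=ck^{6/5}$. For large $k$ this contradicts the bound $2k$ of Lemma~\ref{apriori}.
\end{proof}

We take $K_0$ so large that also $3\exp(-K_0^{1/6})\le1/12$.

\subsection{The regeneration trial}\label{Trial}
Let $h$ be an integer with $K(T_h)\le K_0$. We define an event on which the particle meets two obstacles in an otherwise empty region. The first randomizes its horizontal velocity, and the second makes the past inaccessible. None of the constants chosen below depends on $h$ or on the past.

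\emph{The auxiliary motion.} Put $\Pi^-:=\Pi\cap\{x^d\le h+R+1\}$ and consider the motion in the medium $\Xi(\Pi^-)$. It is $\F_h$-measurable and coincides with $X$ up to $T_h$. By \eqref{finite} it reaches the depth $h+R+3$, with speed at most $V_0:=\sqrt{2(K_0+R+3)}$. From then on it follows a parabola, and its position at time $\theta+y$ is $b+\xi y+ay^2/2$. Here $|\xi|\le V_0$ and, by Lemma~\ref{apriori}, $|b-X(T_h)|\le C$.

\emph{The first obstacle.} Fix a ball $U\subset\{\xi'\in\R^{d-1}:V_0+1\le|\xi'|\le V_0+2\}$, and let $I:=[y_*,y_*+1]$ with a large constant $y_*$. For $\xi'\in U$ and $y\ge y_*$ put
\begin{equation}\label{yprime}
\Theta:=(\xi'-\xi,\xi'+\alpha\xi),\qquad y':=\tfrac12\Bigl((1-\alpha)y+\sqrt{(1+\alpha)^2y^2-4\Theta}\Bigr).
\end{equation}
We have $1\le\Theta\le C$, since $\Theta\ge(|\xi'|-|\xi|)(|\xi'|+\alpha|\xi|)$. So for large $y_*$ the function $y'$ is analytic in $y\ge y_*$, and $0<y'<y$.

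The velocities $v=\xi+ay$ and $v'=\xi'+ay'$ satisfy $(v'-v,v'+\alpha v)=0$. This means that \eqref{law} transforms $v$ into $v'$ at a collision with the outer normal $\nu=(v'-v)/|v'-v|$. For $(y,\xi')\in I\times U$, let
$$
q(y,\xi'):=b+\xi y+ay^2/2-\nu
$$
be the center of an obstacle that produces this collision at time $\theta+y$. For large $y_*$, this center is deeper than $h+2R+5$, and the vertical speed at the depths of the obstacle exceeds $1$. Since a hop has $|\bar v|\le1$, the collision is the first contact with the obstacle. Since $|\xi'|>1$, the outgoing parabola does not meet it again. The time and the position of the apex of this parabola are
\begin{equation}\label{apex}
\theta'=\theta+y-y',\qquad b'=b+\xi y-\xi'y'+a(y^2-y'^2)/2 .
\end{equation}
The \emph{planned path} follows the auxiliary motion up to time $\theta+y$, and then this parabola.

The map $(y,\xi')\mapsto q$ is smooth and injective, because $q$ determines the collision. The speeds are bounded, and the normal speed $|v'-v|/(1+\alpha)$ is at least $1/2$. So the inverse map has a bounded derivative. Hence $dq=j(y,\xi')\,dy\,d\xi'$ with $j\ge c$.

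Fix a constant $H_1$ so large that $(b')^d+H_1$ always exceeds the depth of every possible center $q(\cdot,\cdot)$ by at least $R+2$.

\emph{The second obstacle.} Launch a particle from the origin with a horizontal velocity $\xi'\in U$. Let $t_*$ be a large constant. The particle hits any unit ball centered within $1/2$ of the point $\xi't_*+at_*^2/2$ before time $t_*+1$, with normal speed at least $t_*/2$. This collision dissipates at least $(1-\alpha^2)t_*^2/8$. We choose $t_*$ so that after it the energy level is deeper than $H_1+R+1$, and so that $t_*^2/2>H_1+R+3$.

Fix a cylinder $G':=\{|x^\perp|\le R',\ H_1<x^d\le H_2\}$, with an integer $H_2$. We take it so large that it contains all points deeper than $H_1$ and within distance $R+2$ of the arcs $\xi't+at^2/2$, $0\le t\le t_*+1$, $\xi'\in U$. For a configuration $\Pi'$ in the half-space $\{x^d>H_1\}$, define the event
$$
\mathcal S:=\bigl\{\Pi'\cap G'\mbox{ is a single point, lying within $1/2$ of }\xi't_*+at_*^2/2\bigr\}.
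$$
If $\xi'$ is uniform on $U$ and $\Pi'$ is an independent Poisson process of intensity $\rho$, then $\mathcal S$ has positive probability. Let $\Q$ be the law of $(\xi',\Pi')$ conditioned on $\mathcal S$. The \emph{reference motion} $X'$ starts from the origin with the velocity $\xi'$ in the medium $\Xi(\Pi')$.

\emph{Success.} Choose a constant $R''$ such that on $[T_h,\theta'+t_*+1]$ every planned path stays within horizontal distance $R''-R-2$ of $X(T_h)$. Put
\begin{gather*}
G(y,\xi'):=\bigl\{|x^\perp-X^\perp(T_h)|\le R'',\ h+R+1<x^d\le(b')^d+H_1\bigr\},\\
\Pi':=(\Pi-b')\cap\{x^d>H_1\}.
\end{gather*}
The trial at the level $h$ is \emph{successful} if, for some $(y,\xi')\in I\times U$,
\begin{equation}\label{success}
\Pi\cap G(y,\xi')=\{q(y,\xi')\},\qquad(\xi',\Pi')\in\mathcal S,\qquad
\mathsf u_h\le\frac{p_0\,e^{\rho|G(y,\xi')|}}{\rho\,j(y,\xi')}.
\end{equation}
Here $p_0>0$ is a constant so small that the last fraction never exceeds $1$. Every set $G(y,\xi')$ contains all the possible centers, so at most one pair $(y,\xi')$ satisfies \eqref{success}. Success is $\F_{h+H_3}$-measurable for a constant integer $H_3\ge(b')^d-h+H_2$.

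\begin{lem}\label{trial}
{\rm(a)} If the trial is successful, then $X$ follows the planned path up to time $\theta'+\sqrt{2H_1}$, and
$$
X(\theta'+t)=b'+X'(t),\qquad t\ge\sqrt{2H_1}.
$$
{\rm(b)} The conditional probability of success given $\F_h$ is a positive constant. Given $\F_h$ and success, $y$ is uniform on $I$ and independent of $(\xi',\Pi')$, and the latter pair has the law $\Q$.
\end{lem}

\begin{proof}
(a) Let $q'$ be the point of $\Pi$ in $b'+G'$. Follow the planned path until it hits the ball around $q'$. The only points of $\Pi\setminus\Pi^-$ within distance $R+1$ of this path are $q$ and $q'$. Each of them is farther than $R$ from all other points of $\Pi$. So both are retained, by (M3), and they do not affect the retention of other points. Hence $X$ follows the planned path up to the collision with the obstacle $q'$. For the same reason, the first collision of $X'$ is the one with the obstacle $q'-b'$.

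After this collision the energy level of $X$ is deeper than $(b')^d+H_1+R+1$. So the particle can meet only obstacles with centers deeper than $(b')^d+H_1+R$. By (M2), these are the same in $\Xi(\Pi)$ and in $b'+\Xi(\Pi')$.

(b) Apply Theorem~\ref{Mecke} to $\Pi\setminus\Pi^-$. The set $G(y,\xi')$ is disjoint from the half-space that defines $\Pi'$. For any test function $\Psi\ge0$, the factors $\rho j$ and $e^{-\rho|G|}$ cancel against the probability of the last condition in \eqref{success}. We get
$$
\E\bigl[\Psi(y,\xi',\Pi');\mbox{success}\ \big|\ \F_h\bigr]=p_0\int_{I\times U}\E\bigl[\Psi(y,\xi',\Pi^+)\I_{\mathcal S}(\xi',\Pi^+)\bigr]\,dy\,d\xi',
$$
where $\Pi^+$ is a Poisson process of intensity $\rho$ in $\{x^d>H_1\}$.
\end{proof}

\subsection{The first successful trial}
Start from an integer level $h_0$ and put $k_i:=K(T_{h_i})$. If $k_i\le K_0$, make a trial at the level $h_i$ and put $h_{i+1}:=h_i+H_3$. Otherwise put $h_{i+1}:=h_i+\lceil k_i\rceil$. The levels $h_i$ are stopping times for $(\F_h)$. Let $i_*$ be the index of the first successful trial, and put $h_*:=h_{i_*}$.

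\begin{lem}\label{search}
If $k_0$ is bounded, then $h_*$ has finite moments of all orders.
\end{lem}

\begin{proof}
If $k_i\le K_0$, then $k_{i+1}\le K_0+H_3$. If $k_i>K_0$, then $k_{i+1}\le3k_i$. By Lemma~\ref{drift}, in this case $k_{i+1}\le2k_i/3$ with conditional probability at least $1-\exp(-k_i^{1/6})$. Hence $\E[k_{i+1}\,|\,\F_{h_i}]\le3k_i/4$ on $\{k_i>K_0\}$.

It follows that the number of steps between successive trials has a geometric tail, uniformly in the past. Each trial succeeds with the same conditional probability. Therefore $\P\{i_*>n\}\le Ce^{-cn}$.

Let $n$ be large. If $\max_{i\le n}k_i>n$, then $k_{i+1}>k_i>n/3$ for some $i<n$. This has probability at most $n\exp(-(n/3)^{1/6})$. Outside the two events just estimated, $h_*\le h_0+n(n+1)$.
\end{proof}

Lemmas~\ref{drift}--\ref{search} use only \eqref{finite} and the fact that the points deeper than $h+R+1$ form a Poisson process independent of $\F_h$. So they also hold for the reference motion under $\Q$, at the levels $h\ge H_2$. Indeed, $\mathcal S$ depends only on $\xi'$ and $\Pi'\cap\{x^d\le H_2\}$. Further, $\Q$ has a bounded density with respect to the unconditioned law, so Proposition~\ref{time} applies to $X'$. It gives \eqref{finite} and
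\begin{equation}\label{Qtime}
\Q\{T_H>H^C\}\le Ce^{-H}\qquad\mbox{for large }H.
\end{equation}

\section{Finishing the proof of Theorem~\ref{Main}}\label{Finish}

\subsection{Proof of Proposition~\ref{regen}}\label{Blocks}
Run the trials for $X$, starting from $h_0=0$. The first successful one produces $y_1$, a pair $(\xi_1',\Pi_1')$, and an apex $b_1$ with time $\theta_1$. By Lemma~\ref{trial}(a), the motion after time $\theta_1+\sqrt{2H_1}$ is a shifted reference motion.

Now run the trials for this reference motion, starting from $h_0=H_2$ and using new variables $\mathsf u_h$. We obtain $y_2$, $(\xi_2',\Pi_2')$, and an apex $b_2$ with time $\theta_2$, both taken in the original coordinates. Continue in this way, and put $s_k:=\theta_k+\sqrt{2H_1}$. Then
\begin{equation}\label{Xsk}
X(s_k)=b_k+\sqrt{2H_1}\,\xi_k'+H_1a .
\end{equation}
In the coordinates of the $k$th reference motion, the interval $[s_k,s_{k+1}]$ begins at the first passage of the depth $H_1$. It ends at a depth greater than $h_*\ge H_2$, between the times $T_{h_*}$ and $T_{h_*+H_3}$. Hence both $s_k$ and $X^d(s_k)$ are strictly increasing.

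Let $\zeta_k$ consist of $\xi_k'$ and the auxiliary motion of the successful trial for the $k$th reference motion. Decompose according to the level of this trial and apply Lemma~\ref{trial}(b). We see that $\zeta_k$, $y_{k+1}$, and $(\xi_{k+1}',\Pi_{k+1}')$ are independent. By induction, the variables
\begin{equation}\label{indep}
y_1,\ \zeta_1,\ y_2,\ \zeta_2,\ \dots
\end{equation}
are independent. The $y_k$ are uniform on $I$, and the $\zeta_k$ have a common law that does not depend on $v_0$.

By Lemma~\ref{trial}(a), the path $X(s_k+t)-X(s_k)$, $0\le t\le s_{k+1}-s_k$, is a fixed function of $\zeta_k$, $y_{k+1}$, and $\xi_{k+1}'$. So the triples in Proposition~\ref{regen} are stationary and $1$-dependent.

By Lemma~\ref{apriori}, the diameter of this path is at most $C(h_*+H_3)^2$. By \eqref{Qtime}, for large $H$,
$$
\P\{s_{k+1}-s_k>H^C\}\le\Q\{h_*+H_3>H\}+Ce^{-H}.
$$
Lemma~\ref{search} now shows that all moments are finite. \qed

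\subsection{Proof of the convergence}
Put
$$
\bar s:=\E(s_2-s_1),\qquad g:=\E\bigl(X(s_2)-X(s_1)\bigr)/\bar s,\qquad
\eta_k:=X(s_{k+1})-X(s_k)-g(s_{k+1}-s_k).
$$
Let $n(t)$ be the number of the times $s_k$ in $[0,t]$. By Proposition~\ref{regen} and Theorem~\ref{FCLT}, almost surely $n(t)/t\to1/\bar s$ and
$$
\frac1{\sqrt t}\sup_{t'\le t}\Bigl|X(t')-gt'-\sum_{k<n(t')}\eta_k\Bigr|\longrightarrow0 .
$$
Since $\E\eta_k=0$, this gives $X(t)/t\to g$ a.s. Moreover, $n(st)/t\to s/\bar s$ uniformly in $s\in[0,1]$. Apply Theorem~\ref{FCLT} and the theorem on random change of time \cite[\S17]{Bil}. We find that $(X(st)-gst)/\sqrt t$ converges in $\mathcal C([0,1],\R^d)$ to a Brownian motion with covariance $\Gamma/\bar s$. Neither $g$ nor $\Gamma/\bar s$ depends on $v_0$.

\subsection{The constants $c_1,c_2,c_3$}
Let $O$ be an orthogonal map with $Oa=a$. By (M2), $OX$ has the law of the motion with initial velocity $Ov_0$. For almost every $v_0$ the convergence holds for both $v_0$ and $Ov_0$. Hence $Og=g$ and $O\Gamma O^\top=\Gamma$. Therefore
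$$
g=c_1a,\qquad \Gamma/\bar s=\operatorname{diag}(c_2^2,\dots,c_2^2,c_3^2).
$$
Since $X^d(s_2)>X^d(s_1)$, we have $c_1>0$.

It remains to show that $c_2,c_3>0$. Let $\mathcal G$ be generated by all the $\zeta_k$. Given $\mathcal G$, the vector $\eta_k$ is a function of $y_{k+1}$ only, so by \eqref{indep} these vectors are conditionally independent. Thus, in the sense of quadratic forms,
\begin{equation}\label{lower}
\Gamma\ge\E\operatorname{Cov}(\eta_1\,|\,\mathcal G).
\end{equation}
By \eqref{apex} and \eqref{Xsk}, up to a $\mathcal G$-measurable term, $\eta_1$ equals
$$
(\xi y-\xi'y')+(y-y')\Bigl(\frac{y+y'}2-c_1\Bigr)a .
$$
Here $\xi$ and $\xi'$ are $\mathcal G$-measurable, $y$ is uniform on $I$, and $y'$ is given by \eqref{yprime}. This expression is analytic in $y\ge y_*$. As $y\to\infty$, we have $y-y'=\Theta/((1+\alpha)y)+O(y^{-3})$. So its horizontal and vertical parts are
$$
(\xi-\xi')y+O(y^{-1})\qquad\mbox{and}\qquad\frac\Theta{1+\alpha}\Bigl(1-\frac{c_1}y\Bigr)+O(y^{-2}).
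$$
Since $\xi\ne\xi'$, $\Theta>0$, and $c_1>0$, neither part is constant. By analyticity, neither is constant on $I$. Now \eqref{lower} gives $c_2>0$ and $c_3>0$. Theorem~\ref{Main} is proved. \qed

\end{document}
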